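\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\mH}{\mathrm{H}}
\newcommand{\mL}{\mathrm{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\gin}{g^{\mathrm{in}}}
\newcommand{\gout}{g^{\mathrm{out}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rem}{rem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\bf\LARGE Counting and prescribing the transmission zeros\\[6pt]
of Fano resonances in multimode waveguides}\\[14pt]
(Claude. Autonomous unpublished manuscript)
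\end{center}

\noindent\textbf{Abstract.}
We consider a planar acoustic waveguide, without symmetry, in which any number of modes
propagate. Let $\lambda^0$ be an embedded eigenvalue of multiplicity $m$ which is not a
threshold, and let $p\ge0$ be the order of vanishing at $\lambda^0$ of the determinant of the
transmission matrix $T$. We show that $p$ is finite. If a small perturbation turns $r$ of the
$m$ trapped modes into complex resonances, then there are exactly $r+p$ transmission zeros near
$\lambda^0$, and they are real or come in conjugate pairs. For $p=0$ we locate them, and we find
that each resonance which is well separated from the others produces one real frequency at which
some incident field is totally reflected. We also prove the converse: every configuration of
eigenvalues and zeros close to $\lambda^0$ with this count and this symmetry is obtained by
slightly deforming a piece of the wall. Hence the destruction of the trapped modes forces an exact
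real zero if and only if $m+p$ is odd.\\

\noindent\textbf{Key words.} Waveguides, Fano resonance, transmission matrix, multiple embedded
eigenvalue, complex resonances.

\section{Introduction}

An eigenvalue embedded in the continuous spectrum of a waveguide is fragile. Most perturbations
push it off the real axis, where it becomes a complex resonance \cite{AsPV00}, and the scattering
matrix then changes abruptly over a narrow band of real frequencies. This is an instance of the
Fano resonance \cite{Fano61}. A natural question is whether the transmission vanishes exactly
somewhere in this band, so that the structure acts as a perfect mirror.

For structures with a mirror symmetry, positive answers were given in \cite{ShTu12,ChNa18}.
Chesnel and Nazarov \cite[Theorem 5.1]{ChNa20} then removed the symmetry, confirming a prediction
of Lee \cite{Lee99} (see also \cite{ChPa19} and the account in \cite{Ches25}). Their theorem gives
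the existence of a real zero under four assumptions: only one mode propagates, the eigenvalue
$\lambda^0$ is simple, the unperturbed transmission coefficient $T^0$ is not zero, and the wall is
moved along a fixed profile satisfying a first order coupling condition. They leave open the cases
of several modes and of multiple eigenvalues. For periodic structures with one channel on each
side and a non degenerate trapped mode, Yuan, Zhang and Lu \cite{YuZL22} obtain one zero when
$T^0\neq0$, and none or two in the simplest cases where $T^0=0$. Their argument relies on an
analyticity property which they do not prove. It is also known in physics that transmission zeros
are real or conjugate in pairs. We refer to \cite{PoMM86} for gratings, and to Kang and Genack
\cite{KaGe20} for the determinant of the transmission matrix in a finite dimensional model, with
simulations where two real zeros merge into a complex pair. This symmetry alone does not say how
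many zeros lie near an eigenvalue, where they are, or which configurations occur.\\

In this article we answer these three questions without any of the four assumptions above. When
several modes propagate, $T$ is a square matrix and zero transmission means $\det T=0$: some
non zero incident field is entirely sent back. Let $m$ be the multiplicity of $\lambda^0$ and $p$
the order of the unperturbed $\det T$ at $\lambda^0$. We prove that after any small perturbation,
near $\lambda^0$,
\[
\text{number of eigenvalues}\ +\ \text{number of transmission zeros}\ =\ m+p,
\]
and that, apart from the symmetry with respect to the real axis, there is no other constraint on
their positions. For $m=1$ and $p=0$ this gives an alternative which holds for any number of modes:
either the trapped mode survives, or there is exactly one zero, which is real and simple. We also
show that there are monomode waveguides with $m=2$, $T^0\ne0$, and with $m=1$, $T^0=0$, in which
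arbitrarily small deformations destroy the trapped modes and leave no real zero near $\lambda^0$.

Section \ref{SecSetting} fixes the notation. In Section \ref{SecReduction} we reduce the problem
to a real symmetric matrix and show that $p$ is finite. Section \ref{SecAsympto} describes the
resonances and the perturbed scattering matrix. The zeros are counted and located in Section
\ref{SecZeros}, and they are prescribed in Section \ref{SecConverse}. Examples and some remarks
close the article. Our main results are Theorem \ref{ThmMain} and its converse, Theorem
\ref{ThmConverse}.

\section{Setting}\label{SecSetting}

Let $\Om\subset\R^2$ be a connected Lipschitz open set. For $L>0$ put $\Om_L:=\Om\cap\{|x|<L\}$.
We suppose that, for some $d>0$, $\Om_d$ is bounded and $\Om$ is equal to the strip
$\R\times(0;1)$ in the region $|x|\ge d$. The unperturbed problem is
\begin{equation}\label{Pb}
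\Delta u+\lambda u=0\ \text{ in }\Om,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial\Om.
\end{equation}
Fix $N\ge1$ and take $\lambda\in((N-1)^2\pi^2;N^2\pi^2)$. Set $\varphi_0=1$,
$\varphi_n(y)=\sqrt2\cos(n\pi y)$ for $n\geq1$, and
\[
k_n=\sqrt{\lambda-n^2\pi^2}\quad(n<N),\qquad\beta_n=\sqrt{n^2\pi^2-\lambda}\quad(n\ge N).
\]
Fix $L>d$, and label the left and right branches by $j=1$ and $j=2$. A solution which is bounded at
infinity reads, in branch $j$,
\begin{equation}\label{Expansion}
u=\sum_{n<N}k_n^{-1/2}\Big(\gin_{j,n}e^{-ik_n(|x|-L)}+\gout_{j,n}e^{ik_n(|x|-L)}\Big)\varphi_n(y)
+\sum_{n\ge N}\ell_{j,n}(u)\,e^{-\beta_n(|x|-L)}\varphi_n(y),
\end{equation}
where $\ell_{j,n}(u):=\int_0^1u((-1)^jL,y)\varphi_n(y)\,dy$. The trapped modes are the non zero
solutions with $\gin=\gout=0$. We use the following classical facts (see e.g. \cite{NaPl94}). Each
$\gin\in\Cplx^{2N}$ corresponds to a solution, unique up to trapped modes, and
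\[
\gout=\s\,\gin,\qquad\text{where }\ \s=\begin{pmatrix}R_1&T^\top\\T&R_2\end{pmatrix}
\ \text{ is unitary and symmetric.}
\]
The $N\times N$ block $T$ is the transmission matrix.

Throughout, $\lambda^0\in((N-1)^2\pi^2;N^2\pi^2)$ is an eigenvalue of multiplicity $m\ge1$. We
denote by $u_1,\dots,u_m$ a real basis of trapped modes, orthonormal in $\mL^2(\Om)$, and by $\s^0$,
$T^0$ the matrices at $\lambda^0$. We write $z:=\lambda-\lambda^0$. A holomorphic function of
$\lambda$ is called \emph{real} if it takes real values for real $\lambda$. The product $f\cdot g$
of two vectors is bilinear.

Replacing $L$ by $L+t$ changes $\s$ into $e^{it\mathbf k}\s e^{it\mathbf k}$, where $\mathbf k$ is
the diagonal matrix of the $k_n$ of the two branches. This does not affect the zeros of $\det T$.
The entire function $t\mapsto\det(\Id-e^{it\mathbf k}\s^0e^{it\mathbf k})$ tends to $1$ as
$t\to+i\infty$, so its zeros are isolated. We may therefore choose $L$, as large as we wish, such that
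\begin{equation}\label{ChoiceL}
\det(\Id-\s^0)\ne0.
\end{equation}
A condition of this type is used in \cite{LuZh26} to continue a simple trapped mode.

\section{Perturbation of the waveguide and reduction to a matrix}\label{SecReduction}

We perturb (\ref{Pb}) into
\begin{equation}\label{PbPert}
\mathrm{div}(A\nabla u)+\lambda\rho u=0\ \text{ in }\Om,\qquad
\mathbf n\cdot A\nabla u=0\ \text{ on }\partial\Om,
\end{equation}
where the symmetric matrix $A$ and the function $\rho$ are real valued, bounded, and equal to $\Id$
and $1$ for $|x|\ge L$. We set $h:=(A-\Id,\rho-1)$ and assume only that
$\eps:=\|h\|_{\mL^\infty}$ is small. This covers changes of geometry. Indeed, let $\Phi$ be a
bi-Lipschitz map, equal to the identity for $|x|\ge L$, whose Jacobian matrix $\Phi'$ is close to
$\Id$. Then the Neumann problem in $\Phi(\Om)$ is equivalent to (\ref{PbPert}) with
\begin{equation}\label{PullBack}
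\rho=\det\Phi',\qquad A=\rho\,(\Phi')^{-1}(\Phi')^{-\top}.
\end{equation}
The facts recalled in Section \ref{SecSetting} hold for (\ref{PbPert}), and we write
$\s(h,\lambda)$, $T(h,\lambda)$.

On $X:=\mH^1(\Om_L)$, define the symmetric bilinear form
\[
a^h_\lambda(u,v):=\int_{\Om_L}(A\nabla u\cdot\nabla v-\lambda\rho uv)\,dxdy
+\sum_{j=1,2}\ \sum_{n\ge N}\beta_n\,\ell_{j,n}(u)\,\ell_{j,n}(v).
\]
It is holomorphic in the half-plane $\Re e\,\lambda<N^2\pi^2$. There $\Re e\,\beta_n>0$, so the
associated operator is the sum of a coercive and a compact one, and it is Fredholm of index zero.
For $\lambda$ near $\lambda^0$, put $\Gamma u:=(k_n^{1/2}\ell_{j,n}(u))_{j=1,2,\,n<N}\in\Cplx^{2N}$.
By Green's formula, a solution of (\ref{PbPert}) of the form (\ref{Expansion}) satisfies
\begin{equation}\label{Weak}
a^h_\lambda(u,v)=f\cdot\Gamma v\quad\forall v\in X,\qquad\text{with }\
f=i(\gout-\gin),\quad\Gamma u=\gin+\gout.
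\end{equation}
Conversely, every pair $(u,f)$ satisfying the first identity extends to such a solution. By
(\ref{ChoiceL}), the kernel of $a^0_{\lambda^0}$ is thus $X_0:=\mathrm{span}(u_1,\dots,u_m)$. The
$u_j$ are analytic in $\Om$, hence independent on $\Om_d$, and so
\[
X=X_0\oplus X_1,\qquad X_1:=\Big\{v\in X\ \Big|\ \int_{\Om_d}v\,u_j\,dxdy=0,\ j=1,\dots,m\Big\}.
\]
The form $a^h_\lambda$ is invertible on $X_1$ at $(h,\lambda)=(0,\lambda^0)$, and therefore nearby.
We perform a Lyapunov--Schmidt reduction. For $\zeta=(c,f)\in\Cplx^m\times\Cplx^{2N}$, let
$U\zeta=U^h_\lambda\zeta$ be the unique element of $\sum c_ju_j+X_1$ such that
\begin{equation}\label{DefU}
a^h_\lambda(U\zeta,v)=f\cdot\Gamma v\qquad\forall v\in X_1.
\end{equation}
Define the matrix $M=M(h,\lambda)$ and its blocks by
\begin{equation}\label{DefM}
\zeta'\cdot M\zeta:=-a^h_\lambda(U\zeta,U\zeta')+f\cdot\Gamma U\zeta'+f'\cdot\Gamma U\zeta,\qquad
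M=\begin{pmatrix}D&W\\W^\top&K\end{pmatrix},
\end{equation}
where $D$ is $m\times m$. We split $f=(f_1,f_2)$, $W=(W_1,W_2)$ and $K=(K_{jj'})$ according to the
branches. The matrix $M$ is symmetric, holomorphic and real in $\lambda$, and smooth in $h$. From
(\ref{DefU}) we get
\begin{equation}\label{ActionM}
M\zeta=\Big(\big(f\cdot\Gamma u_j-a^h_\lambda(U\zeta,u_j)\big)_{j\le m},\ \Gamma U\zeta\Big).
\end{equation}
The derivatives of $U\zeta$ with respect to $h$ or $\lambda$ belong to $X_1$. By (\ref{DefU}), they
cancel when one differentiates (\ref{DefM}), so that \emph{first derivatives of $M$ can be computed
with $U$ frozen}. At $(0,\lambda^0)$ we have $U(c,0)=\sum c_ju_j$. Moreover
$\partial_\lambda\beta_n=-1/(2\beta_n)$ gives $-\partial_\lambda a^0_\lambda(u_j,u_l)=\int_\Om u_ju_l$
there. Thus
\begin{equation}\label{AtZero}
D=0,\qquad W=0,\qquad\partial_\lambda D=\Id\qquad\text{at }(h,\lambda)=(0,\lambda^0).
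\end{equation}

According to (\ref{ActionM}), the scattering problem (\ref{Weak}) is equivalent to
\begin{equation}\label{System}
\begin{pmatrix}D&W\\W^\top&K+i\,\Id\end{pmatrix}\begin{pmatrix}c\\f\end{pmatrix}
=\begin{pmatrix}0\\2\gin\end{pmatrix},\qquad\gout=\gin-if.
\end{equation}
In particular, for real $\lambda$,
\begin{equation}\label{Trapped}
\text{the space of trapped modes is isomorphic to }\ker D\cap\ker W^\top.
\end{equation}
Since $K(0,\lambda^0)$ is real and symmetric, near $(0,\lambda^0)$ we can set
\[
G:=(K+i\,\Id)^{-1},\qquad E:=D-WGW^\top,\qquad
Z:=\begin{pmatrix}D&W_1\\W_2^\top&K_{21}\end{pmatrix}.
\]
Where $E$ is invertible, (\ref{System}) gives
\begin{equation}\label{FormulaS}
c=-2E^{-1}WG\gin,\qquad f=G(2\gin-W^\top c),\qquad\s=\Id-2i\,(G+GW^\top E^{-1}WG).
\end{equation}
This defines the meromorphic continuation of $\s$. For $h=0$, (\ref{AtZero}) yields
$E=z\,\Id+O(z^2)$ and $W=O(z)$. Hence $\s(0,\cdot)$ is holomorphic at $\lambda^0$, and passing to
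the limit in (\ref{System}) shows that its value there is $\s^0$.

The next identity is the counterpart for (\ref{PbPert}) of \cite[formula (1)]{KaGe20}.

\begin{proposition}\label{PropDet}
The function $\det Z$ is real and, with a constant sign,
\begin{equation}\label{FormulaDet}
\det T=\pm\frac{(2i)^N\det Z}{\det(K+i\,\Id)\,\det E}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathcal M$ be the matrix in (\ref{System}). Its determinant is $\det(K+i\,\Id)\det E$, and $T$
is $-2i$ times the block of $\mathcal M^{-1}$ with rows in branch $2$ and columns in branch $1$. By
Jacobi's identity for complementary minors, the determinant of this block is $\pm1/\det\mathcal M$
times the minor of $\mathcal M$ obtained by deleting the rows of branch $1$ and the columns of
branch $2$. This deletion removes all the diagonal entries of $K+i\,\Id$ and leaves $Z$.
\end{proof}

\begin{proposition}\label{PropFinite}
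The function $\det T(0,\cdot)$ does not vanish identically near $\lambda^0$.
\end{proposition}
\begin{proof}
We move to $\lambda=-1$ and count sign changes. This use of planarity is modelled on the theory of
planar resistor networks \cite{CuIM98}.

For $f\in\Cplx^N$, solve $a^0_\lambda(u,v)=\sum_{n<N}f_n\ell_{1,n}(v)$ for all $v\in X$, and put
$\mathcal N(\lambda)f:=(\ell_{2,n}(u))_{n<N}$. The form $a^0_{-1}$ is coercive. By the analytic
Fredholm theorem, $\mathcal N$ is meromorphic for $\Re e\,\lambda<N^2\pi^2$ and holomorphic at $-1$.
For $h=0$ and small $z\ne0$, $D$ is invertible and (\ref{ActionM}) gives
\begin{equation}\label{Schur}
\det Z=\det D\,\det(K_{21}-W_2^\top D^{-1}W_1)=k_0\cdots k_{N-1}\det D\,\det\mathcal N.
\end{equation}
So it is enough to show that $\mathcal N(-1)$ is injective.

Suppose that $\mathcal N(-1)f=0$ with $f\in\R^N\setminus\{0\}$. Extending $u$ mode by mode, we get a
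real solution $u\neq0$ of $\Delta u=u$ in $\Om$ with Neumann conditions. Its modes $n\ge N$ decay in
both branches. Its modes $n<N$ vanish in the right branch, where their Cauchy data are zero. By
analyticity, $u$ is not zero in that branch, so as $x\to+\infty$ it is dominated by a decaying mode
of index $n\ge N$. As $x\to-\infty$, it is dominated by a growing mode of index $n'<N$, since
otherwise we would have $u\in\mH^1(\Om)$ and $u=0$. These asymptotics can be differentiated. Thus for
$L'$ large, $u(-L',\cdot)$ changes sign exactly $n'$ times, while $u(L',\cdot)$ has $n+1$ nodal
intervals of alternating signs, on each of which $\int u\,\partial_xu\,dy<0$.

Let $\omega$ be the component of $\{u\ne0\}\cap\Om_{L'}$ adjacent to one of these intervals. The
function $u\mathbf 1_\omega$ is locally Lipschitz in $\Om_{L'}$ with gradient
$\mathbf 1_\omega\nabla u$, so it belongs to $\mH^1(\Om_{L'})$. Take it as a test function. If
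$\omega$ were adjacent to no nodal interval of the section $x=-L'$, we would get
$\int_\omega(|\nabla u|^2+u^2)<0$. Hence each of the $n+1$ intervals is joined to that section by a
path in $\Om\cap\{|x|\le L'\}$ on which $u$ does not vanish. Two consecutive paths carry opposite
signs, so they are disjoint, and their endpoints are in the same vertical order on both sections.
Therefore $u(-L',\cdot)$ changes sign at least $n>n'$ times, a contradiction.
\end{proof}

We denote by $p\in\{0,1,2,\dots\}$ \emph{the order of vanishing of $\det T(0,\cdot)$ at
$\lambda^0$}. Thus $p=0$ means that $T^0$ is invertible. In that case, $\sigma\in(0;1]$ stands for
the smallest singular value of $T^0$. For $h=0$, the functions $\det E$ and $\det Z$ vanish at
$\lambda^0$ to orders $m$ and $m+p$ respectively.

\section{Asymptotic behaviour of the scattering matrix}\label{SecAsympto}

We fix an open disk $\DD$ centred at $\lambda^0$, so small that $M$ and $G$ are defined near
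$\overline\DD$ for small $\eps$ and that the following holds on $\overline\DD$ for $h=0$:
\begin{itemize}
\item $\|\partial_\lambda E-\Id\|\le1/4$, and $\det E$, $\det Z$ vanish only at $\lambda^0$;
\item if $p=0$, then $\|\s(0,\lambda)-\s^0\|\le\sigma/20$.
\end{itemize}
We have $M(h,\cdot)=M(0,\cdot)+O(\eps)$ uniformly near $\overline\DD$. For $\eps$ small, Rouch\'e's
theorem shows that
\begin{equation}\label{Rouche}
\det E\text{ has }m\text{ zeros in }\DD\qquad\text{and}\qquad\det Z\text{ has }m+p\text{ zeros in }\DD,
\end{equation}
with none on $\partial\DD$. Zeros and eigenvalues are always counted with multiplicity. We also have
\begin{equation}\label{Increment}
\|E(\lambda)-E(\lambda')-(\lambda-\lambda')\Id\|\le|\lambda-\lambda'|/2\qquad\forall\lambda,\lambda'\in\DD.
\end{equation}
Below, $C$ denotes constants independent of $h$.

\begin{proposition}\label{PropRes}
For $\eps$ small, the zeros of $\det E$ in $\DD$ are at distance at most $C\eps$ from $\lambda^0$.
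The real ones, denoted $\mu_1,\dots,\mu_q$, are the eigenvalues of (\ref{PbPert}) in $\DD$ with their
multiplicities. The others have the form
\[
\lambda_j=\xi_j-i\gamma_j,\qquad\xi_j\in\R,\quad0<\gamma_j\le C\eps^2,\qquad j=1,\dots,r:=m-q.
\]
The continuation (\ref{FormulaS}) of $\s$ is holomorphic, and equal to the scattering matrix, at
every point of $\DD\cap\R$.
\end{proposition}
\begin{proof}
The first claim follows from (\ref{Increment}) and $E(\lambda^0)=O(\eps)$. At a real point $\xi$ we
have $G-G^*=-2iG^*G$, whence $\Im m\,(\overline c\cdot E(\xi)c)=|GW^\top c|^2$. If
$E(\xi-i\gamma)c=0$ with $|c|=1$, then (\ref{Increment}) gives
\[
\big|\,|G(\xi)W(\xi)^\top c|^2-\gamma\,\big|\le|\gamma|/2.
\]
Since $W(\xi)=O(\eps)$, we obtain $0\le\gamma\le C\eps^2$. If $\gamma=0$, we get $W^\top c=0$ and then
$Dc=0$. So $\mathcal K:=\ker E(\xi)$ is the space in (\ref{Trapped}), and it has a real basis.

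Take a real orthonormal basis adapted to $\mathcal K\oplus\mathcal K^\perp$. As $E$ is symmetric,
$E(\xi)=\diag(0,E_1)$ with $E_1$ invertible. The rows of $E$ and $W$ associated with $\mathcal K$
vanish at $\xi$. Dividing them by $\lambda-\xi$, we obtain holomorphic matrices $\tilde E$, $\tilde W$.
The matrix $\tilde E(\xi)$ is block triangular, and it is invertible because
$\|\partial_\lambda E-\Id\|\le1/2$. Hence $\det E$ vanishes at $\xi$ to order $\dim\mathcal K$, and
$E^{-1}W=\tilde E^{-1}\tilde W$ is holomorphic at $\xi$. Thus $c$, $f$, $\s$ in (\ref{FormulaS}) are
holomorphic at $\xi$, and (\ref{System}) holds there by continuity.
\end{proof}

The $\lambda_j$ are the \emph{complex resonances}. We isolate their effect by means of the classical
Blaschke--Potapov factors \cite{Pota55}.

\begin{proposition}\label{PropFact}
For $\eps$ small, there are orthogonal projectors $\Pi_1,\dots,\Pi_r$ of $\Cplx^{2N}$ such that
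\[
\s(h,\lambda)=B_1(\lambda)\cdots B_r(\lambda)\,\tilde\s(\lambda),\qquad
B_j(\lambda):=\Id-\frac{2i\gamma_j}{\lambda-\lambda_j}\,\Pi_j,
\]
where $\tilde\s$ is holomorphic and $\|\tilde\s(\lambda)-\s(0,\lambda)\|\le C\eps$ on $\overline\DD$.
\end{proposition}
\begin{proof}
The function $\s=\s(h,\cdot)$ satisfies $\s(\overline\lambda)^*\s(\lambda)=\Id$. Its only possible
poles are the $\lambda_j$, and the order of a pole is at most its number of occurrences in the list.
If $\lambda_1$ is not a pole, take $\Pi_1=0$. Otherwise, let $\Pi_1$ project on the range of the
leading Laurent coefficient $S$ of $\s$ at $\lambda_1$. Since $\s$ is holomorphic at
$\overline{\lambda_1}$, we have $\s(\overline{\lambda_1})^*S=0$, that is
$\Pi_1\s(\overline{\lambda_1})=0$. Therefore
\[
B_1^{-1}\s=(\Id-\Pi_1)\,\s+\frac{\lambda-\lambda_1}{\lambda-\overline{\lambda_1}}\,\Pi_1\s
\]
has no pole at $\overline{\lambda_1}$, and the order of the pole at $\lambda_1$ has decreased. This
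function is unitary on the real axis, so we can repeat the operation with
$\lambda_2,\dots,\lambda_r$. We end with a holomorphic $\tilde\s$. On $\partial\DD$ we have
$B_j=\Id+O(\eps^2)$ and $\s(h,\cdot)=\s(0,\cdot)+O(\eps)$. The maximum principle gives the estimate.
\end{proof}

\section{Exact zeros of the transmission}\label{SecZeros}

We call \emph{transmission zeros} the zeros in $\DD$ of
\[
\Theta(\lambda):=\det T(h,\lambda)\prod_{j=1}^r(\lambda-\lambda_j).
\]
Away from the resonances, and in particular on the real axis, these are just the zeros of $\det T$,
with the same orders.

\begin{theorem}\label{ThmMain}
There is $\eps_0>0$ such that the following holds for every perturbation with $\eps\le\eps_0$. Let $q$
be the number of eigenvalues and $r=m-q$ the number of complex resonances in $\DD$.\\[3pt]
(i) There are exactly $r+p$ transmission zeros, and their list is invariant under complex
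conjugation. In particular, if $r+p$ is odd, then $\det T(h,\lambda)=0$ for some real
$\lambda\in\DD$.\\[3pt]
(ii) Suppose that $T^0$ is invertible, and set
\[
I_j:=[\,\xi_j-5r\gamma_j/\sigma\,;\ \xi_j+5r\gamma_j/\sigma\,],\qquad j=1,\dots,r.
\]
If a connected component $J$ of $I_1\cup\dots\cup I_r$ is made of $k$ of these intervals, then the
open disk with diameter $J$ contains exactly $k$ transmission zeros. If $k$ is odd, at least one of
them is real. If $k=1$, the zero is real and simple.
\end{theorem}
\begin{proof}
The idea is that $\Theta$ is a real function up to a non vanishing factor, and that $T$ stays close
to $T^0$ as soon as $\lambda$ is several widths $\gamma_j$ away from each resonance.

(i) By Propositions \ref{PropDet} and \ref{PropRes}, $\Theta$ is the product of a holomorphic function
without zeros and of the real function
\begin{equation}\label{Quotient}
\det Z(\lambda)\Big/\prod_{j=1}^q(\lambda-\mu_j).
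\end{equation}
This quotient has no pole, because $T$ is holomorphic at the $\mu_j$. By (\ref{Rouche}), it has
$m+p-q=r+p$ zeros. As it is real, they are symmetric with respect to the real axis.

(ii) For $\eps$ small, the circle $\mathscr C$ with diameter $J$ lies in $\DD$ and
$\|\tilde\s-\s^0\|\le\sigma/10$ in $\DD$. The open disk with diameter $I_j$ contains $\lambda_j$. It is
inside $\mathscr C$ if $I_j\subset J$ and outside otherwise. So $\mathscr C$ encloses exactly $k$
resonances, and for $\lambda\in\mathscr C$ and all $j$,
\[
|\lambda-\lambda_j|\ge(5r/\sigma-1)\gamma_j\ge4r\gamma_j/\sigma,\qquad
\|B_j(\lambda)-\Id\|\le\sigma/(2r).
\]
It follows that $\|B_1\cdots B_r-\Id\|\le e^{\sigma/2}-1\le0.65\,\sigma$ on $\mathscr C$. Proposition
\ref{PropFact} then gives
\[
\|T(h,\lambda)-T^0\|\le\|\s(h,\lambda)-\s^0\|\le1.1\times0.65\,\sigma+0.1\,\sigma<\sigma
\qquad\forall\lambda\in\mathscr C.
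\]
Hence $T^0+t(T-T^0)$ is invertible on $\mathscr C$ for all $t\in[0;1]$, and the winding number of
$\det T$ along $\mathscr C$ is zero. By the argument principle, $\Theta$ has $k$ zeros inside
$\mathscr C$. The non real ones come in pairs by (i).
\end{proof}

\begin{corollary}\label{CoroSimple}
Suppose that $T^0$ is invertible.\\[3pt]
(i) If $m=1$ and $\eps\le\eps_0$, then either (\ref{PbPert}) has an eigenvalue in $\DD$ and $T$ is
invertible on $\DD$, or it has a resonance $\xi_1-i\gamma_1$ and $\det T$ has exactly one zero
$\lambda_\star$ in $\DD$. This zero is real and simple, and $|\lambda_\star-\xi_1|<5\gamma_1/\sigma$.\\[3pt]
(ii) Let $m$ be arbitrary and let $t\mapsto h(t)$ be a $\mathscr C^2$ family with $h(0)=0$. Suppose that
the real symmetric matrix $\Lambda:=(\partial_ta^{h(t)}_{\lambda^0}(u_j,u_l)|_{t=0})_{j,l}$ has distinct
eigenvalues $\Lambda_1,\dots,\Lambda_m$. Then for small $t\neq0$, at distance $O(t^2)$ from each point
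$\lambda^0+t\Lambda_j$ there is either a simple eigenvalue or a real simple transmission zero. There
are no other eigenvalues or transmission zeros in $\DD$.
\end{corollary}
\begin{proof}
Item (i) is Theorem \ref{ThmMain} with $r=0$ or $r=1$. For (ii), (\ref{DefM}) and (\ref{AtZero}) give
$E(\lambda^0+tw)=t(w\,\Id-\Lambda)+O(t^2)$ for bounded $w$. By Rouch\'e's theorem, the zeros of $\det E$
are $\lambda^0+t\Lambda_j+O(t^2)$. The intervals $I_j$ have length $O(t^2)$, so they are disjoint, and
Theorem \ref{ThmMain} applies with $k=1$.
\end{proof}

\begin{remark}
Item (i) with $N=1$ contains \cite[Theorem 5.1]{ChNa20}. Indeed, under the coupling condition of that
article, $\s$ has limits different from $\s^0$ along some paths tending to $(0,\lambda^0)$
\cite[Theorem 3.1]{ChNa20}, which rules out $r=0$ by Proposition \ref{PropFact}. Note also that
$\ker T(h,\lambda_\star)$ has dimension one, the zero being simple. So for $N\ge2$, the conclusion
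$\det T=0$ cannot be strengthened to $T=0$.
\end{remark}

\section{Prescription of the eigenvalues and of the zeros}\label{SecConverse}

Fix any open interval $\mathcal I\neq\emptyset$ contained in $(d;L)$. For a small real
$H\in\mathscr C_0^\infty(\mathcal I)$, let $\Om^H$ be the waveguide obtained from $\Om$ by replacing
the wall $y=1$ by $y=1+H(x)$ above $\mathcal I$. These deformations alone produce all the
configurations near $\lambda^0$ that Theorem \ref{ThmMain}\,(i) allows.

\begin{theorem}\label{ThmConverse}
There is a finite dimensional space $\mathscr H\subset\mathscr C_0^\infty(\mathcal I)$ such that, for each
neighbourhood $\mathscr V$ of zero in $\mathscr H$, there is $\delta>0$ with the following property.
Take $q\in\{0,\dots,m\}$, real numbers $t_1,\dots,t_q$, and a list $z_1,\dots,z_{m+p-q}$ of complex
numbers invariant under conjugation, all of modulus at most $\delta$ (repetitions are allowed). Then
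for some $H\in\mathscr V$, the eigenvalues of $\Om^H$ in $\DD$ are exactly the $\lambda^0+t_j$ and its
transmission zeros are exactly the $\lambda^0+z_j$.
\end{theorem}

Tuning finitely many profiles is the method by which Nazarov keeps a simple eigenvalue embedded
\cite{Naza12,Naza13}. For multiple eigenvalues of the discrete spectrum, the relevant independence of
products of eigenfunctions is the transversality hypothesis studied by Colin de Verdi\`ere
\cite{CdV88}. We need a similar property involving also the scattering solutions and their
derivatives in $\lambda$. We first show that it always holds.

Apply (\ref{PullBack}) with $\Phi(x,y)=(x,y(1+H(x)))$. The differential of the form at $H=0$ is
\[
\dot a(u,v)=\int_{\mathcal I\times(0;1)}\big(Hb-yH'(\partial_xu\,\partial_yv+\partial_yu\,\partial_xv)\big)\,dxdy,
\qquad b:=\partial_xu\,\partial_xv-\partial_yu\,\partial_yv-\lambda uv.
\]
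If $u$, $v$ solve (\ref{Pb}) for $x>d$, then
$\partial_x(\partial_xu\,\partial_yv+\partial_yu\,\partial_xv)=\partial_yb$. After an integration by parts
in $x$, the integrand becomes $H\partial_y(yb)$, and we get Hadamard's formula
\begin{equation}\label{Hadamard}
\dot a(u,v)=\int_{\mathcal I}H\,[u,v]\,dx,\qquad[u,v](x):=(\partial_xu\,\partial_xv-\lambda uv)(x,1).
\end{equation}
It applies to the functions $U^0_\lambda\zeta$. Indeed, by (\ref{DefU}) and the choice of $X_1$, they
satisfy (\ref{Weak}) up to a source term supported in $\overline{\Om_d}$. So they extend to the whole
right branch as series of the modes
\[
e^{s_\nu x}\cos(n_\nu\pi(y-1)),\qquad\text{with }\ s_\nu=\pm ik_{n_\nu}\text{ (propagating)}
\quad\text{or}\quad s_\nu=-\beta_{n_\nu}\text{ (evanescent)}.
\]
At $\lambda^0$, the source term vanishes by (\ref{ActionM}) and (\ref{AtZero}). Hence
$U^0_{\lambda^0}\zeta$ solves (\ref{Pb}) in all of $\Om$ and is bounded at infinity. If it is zero, then
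$c=0$, and $f=0$ by (\ref{Weak}). Thus $U^0_{\lambda^0}$ is injective.

\begin{lemma}\label{LemExp}
Let $\lambda=\lambda^0$ and fix a mode $\nu$. For $l$ large enough, the equality
$s_\nu-\beta_l=s_{\nu'}+s_{\nu''}$ implies $\{s_{\nu'},s_{\nu''}\}=\{s_\nu,-\beta_l\}$.
\end{lemma}
\begin{proof}
If $\nu$ is propagating, compare the real and imaginary parts. If $s_\nu=-\beta_n$, the same comparison
shows that $\nu'$ and $\nu''$ are evanescent. Suppose then that $\beta_n+\beta_l=\beta_{n'}+\beta_{l'}$
with $n'\le l'$ and $\{n',l'\}\ne\{n,l\}$ along a sequence $l\to\infty$. We have $l'\to\infty$ and
$l'\ne l$. The numbers $\eta_j:=j\pi-\beta_j=\lambda^0/(j\pi+\beta_j)$ are positive and decrease strictly
to zero. Passing to a subsequence, we can assume that $n'$ is constant or tends to infinity.

In the first case, $\eta_l-\eta_{l'}$ is constant modulo $\pi$ and tends to zero. So it is eventually
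zero, which contradicts $l\ne l'$. In the second case, $\eta_l-\eta_{n'}-\eta_{l'}$ is eventually zero for
the same reason. Then $l'>l$, and also $n'>n$, so that $\beta_{n'}+\beta_{l'}>\beta_n+\beta_l$. This is
again a contradiction.
\end{proof}

\begin{proposition}\label{PropOnto}
Let $Q(\lambda)$ be a real holomorphic matrix of size $m+2N$, invertible at $\lambda^0$, and set
$V_\alpha(\lambda):=U^0_\lambda Q(\lambda)e_\alpha$, where $(e_\alpha)$ is the canonical basis. Let
$\mathcal E$ be a set of indices such that $V_\alpha(\lambda^0)$ decays as $x\to+\infty$ for
$\alpha\in\mathcal E$. Then the functions
\[
\partial_\lambda^\tau[V_\alpha,V_{\alpha'}]\big|_{\lambda=\lambda^0},
\]
indexed by $\tau\ge0$ and by the unordered pairs $\{\alpha,\alpha'\}$ which meet $\mathcal E$
($\alpha=\alpha'$ being allowed), are linearly independent on $\mathcal I$.
\end{proposition}
\begin{proof}
A non trivial relation can be written
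\begin{equation}\label{Relation}
\sum_{\tau=0}^{\tau_0}\ \sum_{\alpha,\alpha'}C_\tau^{\alpha\alpha'}\,
\partial_\lambda^\tau[V_\alpha,V_{\alpha'}]\big|_{\lambda=\lambda^0}=0,
\end{equation}
where the matrices $C_\tau$ are symmetric, $C_\tau^{\alpha\alpha'}=0$ if
$\alpha,\alpha'\notin\mathcal E$, and $C_{\tau_0}\ne0$. By analyticity in $x$, it holds for all $x>d$.
Let $v_{\alpha\nu}$ be the coefficient of the mode $\nu$ in $V_\alpha(\lambda^0)$ and set
\[
c_{\nu\nu'}:=\sum_{\alpha,\alpha'}C_{\tau_0}^{\alpha\alpha'}v_{\alpha\nu}v_{\alpha'\nu'}=c_{\nu'\nu}.
\]
The $V_\alpha(\lambda^0)$ are independent and analytic in $\Om$, so the sequences $(v_{\alpha\nu})_\nu$
are independent. We will therefore contradict $C_{\tau_0}\neq0$ if we show that all the $c_{\nu\nu'}$
vanish.

Insert the modal series in (\ref{Relation}). The pair $(\nu,\nu')$ contributes $e^{(s_\nu+s_{\nu'})x}$
times a polynomial in $x$, in which the coefficient of $x^{\tau_0}$ is
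\begin{equation}\label{Leading}
(\partial_\lambda s_\nu+\partial_\lambda s_{\nu'})^{\tau_0}\,(s_\nu s_{\nu'}-\lambda^0)\,c_{\nu\nu'}.
\end{equation}
For any $R>0$, the series for $[V_\alpha,V_{\alpha'}]$ differs from a finite partial sum by $O(e^{-Rx})$
as $x\to+\infty$, uniformly for complex $\lambda$ near $\lambda^0$. By Cauchy's estimates, the same is true
of its derivatives in $\lambda$. A finite exponential polynomial which is $O(e^{-Rx})$ has no term whose
exponent has real part greater than $-R$. Hence the numbers (\ref{Leading}) associated with a given value
of $s_\nu+s_{\nu'}$ add up to zero.

Fix $\nu$ and take $s_{\nu'}=-\beta_l$ with $l$ large. The first two factors in (\ref{Leading}) are not
zero, because $s_\nu\neq0$, $\partial_\lambda s_\nu=-1/(2s_\nu)$, $\partial_\lambda s_{\nu'}\to0$ and
$|s_{\nu'}|\to\infty$. Lemma \ref{LemExp} then gives $c_{\nu\nu'}=0$. Now $(c_{\nu\nu'})_{\nu'}$ is the
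sequence of modal coefficients of the solution
\[
\sum_{\alpha,\alpha'}C_{\tau_0}^{\alpha\alpha'}v_{\alpha\nu}\,V_{\alpha'}(\lambda^0).
\]
This solution is thus a \emph{finite} sum of modes in the right branch. By analyticity, it is equal to the
same sum in all of $\Om$. Since it is bounded as $x\to-\infty$, the sum contains no evanescent mode. We
have proved that $c_{\nu\nu'}=0$ whenever $\nu'$, or by symmetry $\nu$, is evanescent. If both modes are
propagating, then $c_{\nu\nu'}=0$ as well, because $v_{\alpha\nu}=v_{\alpha\nu'}=0$ for
$\alpha\in\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmConverse}]
Introduce the real polynomials
\[
P_1(z):=\prod_{j=1}^{m+p-q}(z-z_j),\qquad P(z):=P_1(z)\prod_{j=1}^q(z-t_j).
\]
The plan is to write down a model matrix with determinant $P$, and then to choose $H$ so that the relevant
entries of $M$ agree with the model modulo $P$.\\[4pt]
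\emph{Step 1: normal form.} For $H=0$, (\ref{AtZero}) shows that $D^{-1}W$ and the symmetric matrix
$(D/z)^{-1/2}$ are real and holomorphic near $z=0$. The Smith form over the ring of real convergent power
series provides real holomorphic invertible matrices $Q_1$, $Q_2$ such that
\[
Q_2^\top(K_{21}-W_2^\top D^{-1}W_1)\,Q_1=\diag(z^{p_1},\dots,z^{p_N}),\qquad p_1\ge\dots\ge p_N\ge0.
\]
By (\ref{Schur}), $p_1+\dots+p_N=p$. Still with the matrices for $H=0$, define
\[
Q:=\begin{pmatrix}\Id&-D^{-1}W\\0&\Id\end{pmatrix}\diag\big((D/z)^{-1/2},Q_1,Q_2\big).
\]
For all small $H$ we now replace $M$ by $Q^\top MQ$, on a fixed small disk around $\lambda^0$, and we keep
the names of the blocks. The matrix $Q$ preserves the subspaces $\{f=0\}$, $\{f_1=0\}$ and $\{f_2=0\}$. So
(\ref{Trapped}) remains true, and $\det Z$ is only multiplied by a non vanishing function. For $H=0$ we have
\[
D=z\,\Id,\qquad W=0,\qquad K_{21}=\diag(z^{p_1},\dots,z^{p_N}).
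\]
By (\ref{DefM}) and (\ref{Hadamard}), the differential at $H=0$ of the entry $M_{\alpha\alpha'}$ is
$-\int_{\mathcal I}H[V_\alpha,V_{\alpha'}]\,dx$.

Let $\mathcal E$ consist of the first $m$ indices and of the indices $l$ of branch $1$ such that $p_l>0$. For
$\alpha\in\mathcal E$, the vector $Qe_\alpha$ has $f_2=0$, and by (\ref{ActionM}) the components of
$\Gamma V_\alpha(\lambda^0)$ in branch $2$ vanish. Hence $V_\alpha(\lambda^0)$ decays as $x\to+\infty$, and
Proposition \ref{PropOnto} applies.

If $p>0$, let $\kappa$ be the number of positive $p_l$, and let $F^H$ be the list made of the symmetric
matrix $D$, of $W_1$, of $W_2$ and of the first $\kappa$ columns of $K_{21}$. If $p=0$, set $\kappa:=1$ and
$F^H:=(D,\,W_1K_{21}^{-1},\,W_2)$; note that $W_1K_{21}^{-1}$ and $W_1$ have the same differential at $H=0$.
In both cases, Proposition \ref{PropOnto} shows that the Taylor coefficients of $F^H$ of order less than $m+p$
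have a surjective differential at $H=0$. We choose a finite dimensional space $\mathscr H$ on which it is
bijective.\\[4pt]
\emph{Step 2: the model.} Set $t_{q+j}:=(j+1)\delta$ for $j=1,\dots,m-q$. These numbers are not roots of $P$.
Decompose
\[
\frac{P_1(z)}{\prod_{j>q}(z-t_j)}=z^p+\psi(z)+\sum_{j>q}\frac{b_j}{z-t_j},\qquad\deg\psi<p
\quad(\psi=0\text{ if }p=0).
\]
Rescaling $z$ by $\delta$, one sees that the $b_j$ and the coefficients of $\psi$, which are real, are
$O(\delta)$ uniformly with respect to the data. Put $\theta:=\delta^{1/\kappa}$. Choose $w,w'\in\R^m$ with
$w_j=w'_j=0$ for $j\le q$, and $w_jw'_j=-\theta^{1-\kappa}b_j$, $|w_j|=|w'_j|$ for $j>q$. With $(e_l)$ now the
canonical basis of $\R^\kappa$, define
\[
D_\star:=\diag(z-t_1,\dots,z-t_m),\qquad
K_\star:=\diag(z^{p_1},\dots,z^{p_\kappa})-\theta\sum_{l<\kappa}e_le_{l+1}^\top
+\theta^{1-\kappa}\psi\,e_\kappa e_1^\top,
\]
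\[
Z_\star:=\begin{pmatrix}D_\star&w\,e_1^\top\\e_\kappa w'^\top&K_\star\end{pmatrix}.
\]
The Schur complement of $D_\star$ in $Z_\star$ is obtained from $K_\star$ by replacing $\psi$ with
$\psi+\sum b_j/(z-t_j)$. Its determinant is $z^p+\psi+\sum b_j/(z-t_j)$. Therefore $\det Z_\star=P$.

Let $F_\star$ be the list $(D_\star,\,we_1^\top,\,w'e_\kappa^\top,\,K_\star)$, where the two middle matrices are
completed by $N-\kappa$ zero columns, and where $K_\star$ is completed by $N-\kappa$ zero rows if $p>0$ and is
omitted if $p=0$. Since $\theta^{1-\kappa}\delta=\theta$, we have $F_\star\to F^0$ and $P\to z^{m+p}$ as
$\delta\to0$, uniformly with respect to the data.\\[4pt]
\emph{Step 3: choice of $H$.} The remainder of a holomorphic function $F$ modulo $P$ is the polynomial of degree
less than $m+p$ given by
\[
\rem_PF(z)=\frac1{2i\pi}\oint F(z')\,\frac{P(z')-P(z)}{P(z')\,(z'-z)}\,dz',
\]
the integral being taken over a fixed small circle around zero. It is real when $F$ is real. The map
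$(H,P)\mapsto\rem_P(F^H-F^0)$ is smooth between finite dimensional real spaces, and it vanishes for $H=0$. By
Step 1, its differential with respect to $H\in\mathscr H$ at $(0,z^{m+p})$ is bijective. Moreover
$\rem_P(F_\star-F^0)\to0$ as $\delta\to0$. For $\delta$ small, the implicit function theorem thus gives
$H\in\mathscr V$, tending to zero with $\delta$, such that
\begin{equation}\label{Congruence}
F^H\equiv F_\star\quad\text{modulo }P.
\end{equation}
\emph{Step 4: conclusion.} If $p>0$, then modulo $P$ the matrix $Z$ is block triangular, with $Z_\star$ as its first
diagonal block. If $p=0$, the same is true of $Z\,\diag(\Id,K_{21}^{-1})$. So $P$ divides $\det Z$. By (\ref{Rouche}),
the roots of $P$ account for all the zeros in $\DD$ of the original $\det Z$.

By (\ref{Trapped}), every eigenvalue in $\DD$ is a zero of $\det Z$, and so corresponds to a real root $z$ of $P$. At
such a root, (\ref{Congruence}) shows that $D=D_\star$ and that the first $q$ rows of $W$ vanish. As $z\ne t_j$ for
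$j>q$, the dimension of $\ker D\cap\ker W^\top$ is the number of indices $j\le q$ such that $t_j=z$. Hence the
eigenvalues are the required ones. By (\ref{Quotient}), the transmission zeros are then given by the roots of $P_1$.
\end{proof}

\begin{corollary}\label{CoroIff}
The integer $m+p$ is odd if and only if every sufficiently small perturbation which leaves no eigenvalue in $\DD$ has a
real transmission zero in $\DD$. If $m+p$ is even, there are profiles $H$, arbitrarily small in $\mathscr C^\infty$, such
that $\Om^H$ has $m$ complex resonances in $\DD$ while $T$ is invertible on all of $\DD\cap\R$.
\end{corollary}
\begin{proof}
If $m+p$ is odd, apply Theorem \ref{ThmMain} with $r=m$. If it is even, apply Theorem \ref{ThmConverse} with $q=0$, half of
the $z_j$ being equal to $i\delta$ and the other half to $-i\delta$.
\end{proof}

\section{Examples}\label{SecExamples}

Embedded eigenvalues exist with $N$ arbitrarily large, by a standard reflection argument. The strip with a disk centred on
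its midline removed has an eigenvalue $\mu\in(0;\pi^2)$ \cite{EvLV94}. Stack $n$ copies of this waveguide, extend the trapped
mode by even reflections and rescale by $1/n$. This gives the eigenvalue $n^2\mu$, which is not a threshold for at least one
of any two consecutive values of $n$.

Next we show that the even case of Corollary \ref{CoroIff} occurs, already with one propagating mode.

\begin{proposition}\label{PropExamples}
There are waveguides with $N=1$ and $(m,p)=(2,0)$, and others with $N=1$ and $(m,p)=(1,1)$.
\end{proposition}
\begin{proof}
We first obtain $m\ge2$ from a crossing of two symmetry classes. For $b\in[2;4]$ and $t$ large, consider the union of the
strip and of the rectangle $(-t;t)\times(1/2-tb;1/2+tb)$. We work with functions which are odd in $y-1/2$, for which the
essential spectrum starts at $\pi^2$. Let $\lambda_e(b)$ be the second min-max value among those which are even in $x$, and
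$\lambda_o(b)$ the first one among those which are odd in $x$. Test functions supported in the rectangle show that both are
$O(t^{-2})$, uniformly in $b$. So they are eigenvalues in $(0;\pi^2)$. They are continuous in $b$, since a small change of $b$
is realized by a bi-Lipschitz map close to the identity.

Neumann bracketing along $|x|=t$ bounds them from below by the corresponding Neumann eigenvalues of the rectangle. These
bounds are asymptotically attained. Indeed, after rescaling by $1/t$, the two openings shrink to points, and the functions
vanishing near these points are dense in $\mH^1$ of the rectangle, in each symmetry class. Hence, as $t\to\infty$,
\[
t^2\lambda_e(b)\to\frac{9\pi^2}{4b^2},\qquad t^2\lambda_o(b)\to\frac{\pi^2}4\Big(1+\frac1{b^2}\Big).
\]
For $t$ large, $\lambda_e-\lambda_o$ is positive at $b=2$ and negative at $b=4$. It vanishes for some $b$, which gives an
eigenvalue $\lambda^0\in(0;\pi^2)$ with $m\ge2$.

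Apply Theorem \ref{ThmConverse} to this waveguide. With $q=2$, $t_1=t_2=0$ and all the $z_j$ equal to $\delta$, we get a
waveguide $\Om^H$ for which $(m,p)=(2,0)$ at $\lambda^0$. With $q=1$, $t_1=z_1=0$ and the other $z_j$ equal to $\delta$, we get
$(m,p)=(1,1)$.
\end{proof}

By Corollary \ref{CoroIff}, these waveguides admit arbitrarily small deformations which turn all the trapped modes at
$\lambda^0$ into complex resonances, without any real zero of $T$ nearby. So neither the simplicity of $\lambda^0$ nor the
invertibility of $T^0$ can be dropped from Corollary \ref{CoroSimple}\,(i).

\section{Concluding remarks}

The positions which the eigenvalues and the transmission zeros can take near an embedded eigenvalue depend only on the two
integers $m$ and $p$. Formula (\ref{FormulaDet}) also explains why no symmetry of the geometry is needed, a point raised in
\cite{ChNa20}. The minor which gives $\det T$ misses all the imaginary entries of (\ref{System}), whereas the minors which give
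$\det R_1$ and $\det R_2$ do not.

Some questions are not addressed here. We excluded eigenvalues located at a threshold, as well as branches carrying different
numbers of modes, for which $T$ is not square. Proposition \ref{PropFinite} uses planarity and Section \ref{SecConverse} uses the
explicit modes of the strip, so both would need new arguments in higher dimension. Finally, $\eps_0$ is not explicit, and our
results say nothing about resonances which do not come from a nearby waveguide with trapped modes.

\end{document}
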